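\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\qed}{\ \hfill\mbox{$\Box$}\vspace{\baselineskip}}
\newenvironment{proof}{\noindent {\bf Proof:}}{{\qed}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Shelling the ordinary polytope\\ without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayer proved that the colex order shells Bisztriczky's ordinary polytopes,
and that the faces added at each step form a Boolean interval.
We give a short, direct proof.
The facets with a given highest vertex are matched with facets of a cyclic
polytope, and the theorem then comes down to two parity arguments.
We also give short derivations of two of Bayer's consequences: each step of
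the shelling contributes nonnegatively to the toric $h$-vector, and the
natural triangulation of the boundary has a compatible shelling.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
A shelling of a simplicial polytope splits the proper faces into Boolean
intervals, and the $h$-vector counts these intervals by rank.
Nonsimplicial polytopes need not have such shellings.
Bayer \cite[Theorem 3.5]{Bayer} showed that the ordinary polytopes of
Bisztriczky \cite{Bisz}, which generalize the cyclic polytopes, do have them:
the colex order of the facets is one.
An analogous statement for braxtopes appears in \cite{brax}, and
\cite{survey} is a recent survey of these families.

Bayer's proof is the only one we know of.
It starts from the cyclic polytope and adds one vertex at a time.
The induction uses left and right shifts of facets, which must be shown to
produce facets and to respect the order.
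The ridges that miss the highest vertex of a facet are treated apart from the
induction, in six cases.

The proof given here works inside one fixed polytope.
Of each facet of the $d$-polytope we keep only the $d$ highest vertices.
For the facets with highest vertex $u$, the resulting sets are characterized
by Gale's evenness condition on a suitable ground set $V_u$
(Lemma~\ref{top}).
An earlier facet can therefore be produced by moving a single vertex.
This removes the induction and the shifts, and the cyclic polytope needs no
separate treatment.
The same lemma reduces the six cases to two short ones.
Moreover, the minimal new face is defined by a formula that makes it new
automatically.

Three ideas are retained from \cite{Bayer}.
Ridges are sorted by whether they contain the highest vertex of the facet;
the shelling property is deduced from the existence of a unique minimal new
face; and the intervals are Boolean because the highest vertex of a multiplex
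is simple.
Like Bayer, we start from Dinh's list of facets \cite{Dinh}.
None of our proofs uses a result of \cite{Bayer}.

Section~2 records what we need about multiplexes, and Section~3 proves the
theorem.
Sections~4 and~5 contain the two consequences.

\subsection{Definitions}
Our general reference is \cite{Ziegler}.
Vertices are labeled by integers, a face is identified with its vertex set,
and $[a,b]=\{a,a+1,\ldots,b\}$.
The {\em colex order} on finite sets of integers is given by
$$A\prec B \quad\Longleftrightarrow\quad \max(A\sd B)\in B,$$
where $\sd$ denotes symmetric difference.

Let $A\subseteq V\subseteq{\mathbb Z}$.
The {\em gaps} of $A$ in $V$ are the elements of $V\setminus A$, and the
{\em blocks} of $A$ are its maximal runs of successive elements of $V$.
Call $A$ a {\em Gale subset} of $V$ if every block lying between two gaps has
even size.
Call $A$ {\em paired} if all its blocks in $\mathbb Z$ have even size.

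\begin{definition}[\cite{Bisz-mult,Bisz}] {\em
A $(d-1)$-polytope with vertices $z_1<\cdots<z_p$ is a {\em multiplex} if its
facets are
\begin{equation}\label{ridges}
\begin{gathered}
R_1=\{z_1,\ldots,z_{d-1}\},\qquad R_p=\{z_{p-d+2},\ldots,z_p\},\\
R_t=\{z_s: 1\le s\le p,\ 0<|s-t|\le d-2\}\quad (1<t<p).
\end{gathered}
\end{equation}
A $d$-polytope with vertex set $[0,n]$ is {\em ordinary} if every facet is both
a Gale subset of $[0,n]$ and a multiplex.
}\end{definition}

\begin{definition}[\cite{Ziegler}] {\em
A {\em shelling} of a polytope is an ordering $F_1,\ldots,F_v$ of its facets in
which, for $j\ge2$, the set $F_j\cap(F_1\cup\cdots\cup F_{j-1})$ is the union
of a nonempty initial segment of a shelling of $F_j$.
(For a segment, both orderings are shellings.)
}\end{definition}

We use line shellings in the following standard form.

\begin{theorem}[\cite{BM}; see {\cite[Section 8.2]{Ziegler}}]\label{line}
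If $G$ is a nonempty face of a polytope $F$, then the facets of $F$ not
containing $G$ form an initial segment of some shelling of $F$.
\end{theorem}
For $G=F$ any shelling will do.
Otherwise one takes a generic point beyond exactly the facets containing $G$,
and reverses a line shelling that lists the facets visible from that point
first.

\section{Windows of the multiplex}
Let $F=\{z_1<\cdots<z_p\}$ be a facet of an ordinary $d$-polytope $P$.
We call the sets $R_t$ of (\ref{ridges}) the {\em ridges of $F$}.
A {\em window} of $F$ is a set $\{z_\ell,\ldots,z_{\ell+d-1}\}$ of $d$
successive vertices of $F$.
The {\em top window} $T(F)$ is the one containing $z_p$.

\begin{lemma}\label{window}
\begin{enumerate}
\item Every window is affinely independent.
\item The ridges of $F$ that miss $z_p$ are the $R_t$ with $t\le p-d+1$.
The other $d-1$ ridges meet $T(F)$ in the $d-1$ sets $T(F)\setminus\{q\}$,
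where $q\in T(F)\setminus\{z_p\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z_t$ belongs to a window $W$ and is neither its first nor its last vertex,
then $R_t\cap W=W\setminus\{z_t\}$.
So $z_t$ takes part in no affine dependence of $W$.
The two remaining vertices are distinct, which proves part~1.
Part~2 is read off from (\ref{ridges}).
\end{proof}

Thus $F$ is the only facet of $P$ containing $T(F)$.
Also, if $d-1$ vertices of a window lie in a ridge $R$, then they span $R$, so
every facet containing them contains $R$.

\section{The colex shelling}
From now on $d\ge5$ is odd and $n\ge k\ge d$.
For $X\subseteq{\mathbb Z}$, let $\overline X$ be the result of moving the
elements below $0$ to $0$ and the elements above $n$ to $n$.
The ordinary $d$-polytopes are the polytopes $P=P^{d,k,n}$ described next.

\begin{theorem}[\cite{Bisz,Dinh}; see also {\cite[Section 3]{BBS}}]\label{dinh}
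The facets of $P^{d,k,n}$ are the sets $\overline X$ with
$|\overline X|\ge d$, where
$$X=I\cup Y\cup(I+k),$$
$I=[a,b]$ is a nonempty interval, $Y\subseteq[b+2,a+k-2]$ is paired, and
$|I|+|Y|=d-1$.
\end{theorem}

Here $I\cup Y\subseteq[a,a+k-2]$ and $Y\cup(I+k)\subseteq[b+2,b+k]$ are paired
$(d-1)$-sets.
If $b\ge0$ and $a+k\le n$, then the facet $F=\overline X$ is $X\cap[0,n]$, and
\begin{equation}\label{span}
\mbox{every window of $F$ runs from some $x\in I$ to $x+k$.}
\end{equation}
Otherwise $I$ or $I+k$ collapses to a point, so $|F|=d$ and
\begin{equation}\label{ends}
\begin{aligned}
F&=\{0\}\cup Y\cup(I+k)\subseteq[0,k-1] &&\mbox{if $b<0$,}\\
F&=I\cup Y\cup\{n\}\subseteq[n-k+1,n] &&\mbox{if $a+k>n$.}
\end{aligned}
\end{equation}
The sets $[0,d-1]$ and $[n-d+1,n]$ are facets of these two forms.
They are the first and the last facet in colex order.

Our first task is to identify the top windows.
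For $1\le u\le n$ put
$$V_u=\begin{cases}
[0,k] & \mbox{if $u<k$,}\\
\{u-k\}\cup[u-k+2,u+1] & \mbox{if $k\le u<n$,}\\
[n-k,n] & \mbox{if $u=n$.}
\end{cases}$$
For $u<n$, the part of $V_u$ up to $u$ consists of the point $c_u$ and the
interval $J_u$, where
$$c_u=\max\{0,u-k\},\qquad J_u=[\max\{1,u-k+2\},u].$$

\begin{lemma}\label{top}
A set with maximum $u$ is the top window of a facet of $P$ if and only if it is
a Gale $d$-subset of $V_u$.
For $u<n$ these are the sets $\{c_u\}\cup S$, where $S$ is a paired
$(d-1)$-subset of $J_u$ containing $u$.
\end{lemma}
\begin{proof}
Suppose $u<n$.
A Gale $d$-subset of $V_u$ with maximum $u$ misses $\max V_u$.
Since $d$ is odd, it has an odd block containing $c_u$, and its other blocks
are even.
So it has the form $\{c_u\}\cup S$.
Conversely, each such set is Gale.

A facet $\overline X$ has maximum $u$ exactly when $b+k=u$.
Then $S=Y\cup(I+k)$ is a paired $(d-1)$-subset of $[u-k+2,u]$ containing $u$.
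Every such $S$ comes from some $X$: take $I+k$ to be its last block.
If $\min S\le0$, then $\overline X=\overline S$ is too small to be a facet.
Otherwise $S\subseteq J_u$, and $\overline X$ is a facet with top window
$\{c_u\}\cup S$.

Now suppose $u=n$.
By (\ref{span}) and (\ref{ends}), a top window containing $n$ is
$$[n-k,b]\cup Y\cup[a+k,n]\qquad\mbox{or}\qquad I\cup Y\cup\{n\},$$
and is a Gale subset of $V_n$.
Conversely, let $T$ be a Gale $d$-subset of $V_n$ containing $n$.
If $n-k\in T$, write the first and last blocks of $T$ as $[n-k,b]$ and
$[a+k,n]$; they are distinct because $d\le k$.
Let $I=[a,b]$, and let $Y$ be the union of the other blocks.
If $n-k\notin T$, then $T\setminus\{n\}$ is a paired subset of $[n-k+1,n-1]$;
let $I$ be its first block and $Y$ the rest.
Either way $I$ and $Y$ satisfy the conditions of Theorem~\ref{dinh}, and give a
facet with top window $T$.
\end{proof}

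The next two lemmas produce earlier facets.
The first deals with the ridges that miss the highest vertex.

\begin{lemma}\label{low}
If $F$ is not the first facet, then every ridge of $F$ that misses $\max F$
lies in an earlier facet.
\end{lemma}
\begin{proof}
Let the ridge be $R_t$, where $t\le p-d+1$, and let $w=\max R_t=z_{t+d-2}$.
The set $H$ of the $d-1$ highest vertices of $R_t$ lies in a window, so it is
enough to find an earlier facet containing $H$.
If $w=d-2$, then $[0,d-1]$ is one.
Assume $w\ge d-1$, so that $|J_w|=\min\{w,k-1\}\ge d-1$.
Since $w<\max F$, by Lemma~\ref{top} we need only a paired $(d-1)$-subset $S$
of $J_w$ with $H\subseteq\{c_w\}\cup S$.

\noindent{\em Case 1.}
If $t=1$ and $z_1>0$, then $H=I\cup Y\subseteq J_w$.
Take $S=H$.

\noindent{\em Case 2.}
Otherwise $H=\{c_w\}\cup(F\cap J_w)$.
For $t=1$ this holds because $z_1=0$ and $w<z_d\le k$, by (\ref{span}) and
(\ref{ends}).
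For $t>1$ we have $p>d$, and both $z_{t-1}$ and $z_t$ begin windows; so
(\ref{span}) gives $z_{t-1}=w-k$ and $z_t=w-k+1$, as required.

Thus $F\cap J_w$ has odd size $d-2$.
Because $F$ is Gale, only the blocks of $F\cap J_w$ at the two ends of $J_w$
can be odd.
Hence exactly one block is odd.
Adding an element of $J_w$ adjacent to that block gives $S$.
\end{proof}

The second is an exchange property of Gale subsets.
It amounts to the familiar fact that the colex order shells a cyclic polytope
(compare \cite{BL,Bayer}).

\begin{lemma}\label{exchange}
Let $A\prec B$ be Gale subsets of a finite set $V$, with $|A|=|B|$, and let
$q=\max(A\sd B)$.
Then $B$ has a gap $y<q$ such that $(B\setminus\{q\})\cup\{y\}$ is Gale.
If $q=\min B$, then $B$ is a final segment of $V$.
\end{lemma}
\begin{proof}
Renumber $V$ by consecutive integers.
A subset is then Gale exactly when its gaps, listed in order, alternate in
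parity.
Since $A\not\subseteq B$, the set $B$ has a gap below $q$; let $y_0$ be the
largest.
If $q\equiv y_0\pmod 2$, take $y=y_0$, so that $q$ replaces $y_0$ in the list
of gaps.

Suppose $q\not\equiv y_0\pmod2$.
Then $B$ has no gap above $q$.
Indeed, the first such gap would follow $y_0$ in the list for $B$ and follow
$q$ in the list for $A$, and so would differ in parity from both.
Take $y$ to be the first gap of $B$.
The list loses its first entry and gains the last entry $q$, so it still
alternates.
Finally, if $q=\min B$, then $y_0=q-1$, so there is no gap above $q$.
\end{proof}

\begin{theorem}[\cite{Bayer}]\label{main}
List the facets of $P^{d,k,n}$ as $F_1\prec F_2\prec\cdots\prec F_v$.
\begin{enumerate}
\item This list is a shelling.
\item Among the faces of $F_j$ lying in no earlier facet, there is a unique
      minimal one, $G_j$.
\item If $2\le j\le v-1$, then $\max F_j\in G_j$, and all vertices of $G_j$ are
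      among the $d-1$ highest vertices of $F_j$.
\item Every $G_j$ is a simplex, and every interval $[G_j,F_j]$ of the face
      lattice is Boolean.
\end{enumerate}
\end{theorem}
\begin{proof}
The first facet is a simplex, and $G_1=\emptyset$.
Fix $F=F_j$ with $j\ge2$.
Write $u=\max F$ and $T=T(F)$, and define
$$G=\{\max(F_i\sd F): i<j\}.$$
By the definition of the order, $G\subseteq F$ and no earlier facet contains
$G$.
Taking $i=1$ shows that $u\in G$.
No earlier facet contains $T$, so $G\subseteq T$.

{\bf Ridges not containing $G$.}
We claim that every ridge $R$ of $F$ with $G\not\subseteq R$ lies in an earlier
facet.
If $u\notin R$, this is Lemma~\ref{low}.
Otherwise Lemma~\ref{window} gives $R\cap T=T\setminus\{q\}$ for some
$q\in G\setminus\{u\}$.
Say $q=\max(F_i\sd F)$, with $i<j$.
Above $q$ the facets $F_i$ and $F$ have the same vertices, fewer than $d$ in
number and including $u$.
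So $q=\max(T(F_i)\sd T)$, and by Lemma~\ref{top} both $T(F_i)$ and $T$ are Gale
$d$-subsets of $V_u$.

Lemma~\ref{exchange} now gives a Gale subset $(T\setminus\{q\})\cup\{y\}$ of
$V_u$, with $y<q$.
By Lemma~\ref{top} it is the top window of a facet $E$.
This facet agrees with $F$ above $q$ and misses $q$, so $E\prec F$.
It contains $T\setminus\{q\}$, and hence $R$.

{\bf The set $G$ is a face.}
If $\min T\notin G$, then $G$ is a subset of the simplex $R_p$ formed by the
$d-1$ highest vertices of $F$.
If $\min T\in G$, then Lemma~\ref{exchange}, applied as above with $q=\min T$,
shows that $T$ is a final segment of $V_u$.
This forces $u=n$ and $T=[n-d+1,n]$, so $F$ is the simplex $F_v$.
In both cases $G$ is a face of a simplex face of $F$, so it is itself a face
and a simplex.

{\bf Conclusion.}
Every proper face of $F$ is an intersection of ridges of $F$.
So a face not containing $G$ lies in a ridge not containing $G$, and hence in
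an earlier facet.
A face containing $G$ lies in no earlier facet.
This proves part~2 with $G_j=G$, and part~3 follows from what was shown above.
It also shows that $F$ meets the union of the earlier facets in the union of
its ridges not containing $G$.
Theorem~\ref{line} then gives part~1.

Finally, by Lemma~\ref{window} the vertex $u$ lies in exactly $d-1$ facets of
the $(d-1)$-polytope $F$.
Its vertex figure is therefore a simplex, so $[\{u\},F]$ and its subinterval
$[G,F]$ are Boolean.
This completes part~4.
\end{proof}

The proof also locates $G_j$ explicitly, for $j\ge2$.
Take the blocks of $T$ in $V_u$.
Then $G_j$ consists of $u$, the block containing $n$ if there is one, and the
second, fourth, \ldots\ elements of each block lying between two gaps.
Indeed, the proof of Lemma~\ref{exchange} shows that every $q\in G\setminus\{u\}$
is in such a position.
Conversely, for any $q\ne u$ in such a position the same exchange works, and it
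gives a facet $E\prec F$ with $\max(E\sd F)=q$.

\vspace{\baselineskip}

{\bf Example.}
Take the facet $F=0123678$ of $P^{5,6,8}$, which is also the example in
\cite{Bayer}.
Its top window $23678$ has the gaps $4$ and $5$ in $V_8=[2,8]$, so $G=678$.
The ridges $012678$ and $3678$ contain $G$.
Table~\ref{ex} shows what the proof does with the other five.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{|r|l|r|r|}
\hline
ridge & construction & new top window & earlier facet\\
\hline
0123  & Lemma~\ref{low}, $w=3$ & 01234 & 01234\\
0236  & Lemma~\ref{low}, $S=2356$ & 02356 & 02356\\
01367 & Lemma~\ref{low}, $S=3467$ & 13467 & 013467\\
12378 & Lemma~\ref{exchange}, $q=6$, $y=4$ & 23478 & 123478\\
2368  & Lemma~\ref{exchange}, $q=7$, $y=5$ & 23568 & 23568\\
\hline
\end{tabular}
\end{center}
\caption{Earlier neighbors of the facet 0123678}\label{ex}
\end{table}

\section{Contributions to the $h$-vector}
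Stanley's toric $h$-polynomial \cite{Stanley} is the sum of
$g(H,x)(x-1)^{d-1-\dim H}$ over the faces $H\ne P$, where $g$ is the toric
$g$-polynomial.
The faces of a multiplex are multiplexes \cite{Bisz-mult}, and for these
$$g(H,x)=1+(|H|-\dim H-1)x$$
by \cite[Section 2]{BBS}.
Bayer \cite[Corollary 5.3]{Bayer} used a triangulation to show that each
interval $[G_j,F_j]$ contributes nonnegative coefficients to the sum.
(For arbitrary polytopes, nonnegativity was announced by Braden \cite{Braden}.)
Top windows give the contribution directly.
Write $G\vee z$ for the smallest face containing $G$ and the vertex $z$.

\begin{corollary}
The contribution of $[G_j,F_j]$ to the toric $h$-polynomial of $P^{d,k,n}$ is
$$x^{d-|G_j|}+\sum_{z\in F_j\setminus T(F_j)}x^{d-\dim(G_j\vee z)}.$$
\end{corollary}
\begin{proof}
Let $H\in[G_j,F_j]$ and $T=T(F_j)$.
For $j\ge2$, the face $H$ is the intersection of $d-1-\dim H$ ridges through
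$\max F_j$, so $|H\cap T|=\dim H+1$ by Lemma~\ref{window}.
This equality is clear for $j=1$.
Hence $g(H,x)=1+|H\setminus T|\,x$.
The sum of $(x-1)^{d-1-\dim H}$ over a Boolean interval $[K,F_j]$ is
$x^{d-1-\dim K}$.
Apply this to $K=G_j$, and to $K=G_j\vee z$ for each $z\in F_j\setminus T$.
\end{proof}

In the example, $G\vee0=G\vee1=012678$ has dimension three, so the contribution
is $3x^2$.

\section{Shelling the windows}
The windows of the facets of $P$ generate a simplicial complex $\mathcal T$.
This is the triangulation of the boundary studied in \cite{Bayer}.

\begin{corollary}[{\cite[Theorem 5.2]{Bayer}}]
List the windows of $F_1$, $F_2$, \ldots, $F_v$ in turn, from lowest to highest
within each facet.
This is a shelling of $\mathcal T$, and the minimal new face of $T(F_j)$ is
$G_j$.
\end{corollary}
\begin{proof}
Let $W=\{z_\ell,\ldots,z_{\ell+d-1}\}$ be a window of $F=F_j$, where $j\ge2$.
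We need a set $U\subseteq W$ that lies in no earlier window, such that
$W\setminus\{q\}$ lies in an earlier window for each $q\in U$.
Call a ridge of $F$ {\em old} if it lies in an earlier facet.
Take $U=G_j$ if $W=T(F)$, and otherwise
$$U=\{z_{\ell+d-1}\}\cup
\{z_t:\ell<t<\ell+d-1 \mbox{ and $R_t$ is old}\}.$$

Let $q\in U$.
If $q=\max W$ and $\ell>1$, then $W\setminus\{q\}$ lies in the preceding
window.
In the other cases $W\setminus\{q\}$ consists of $d-1$ successive vertices of
an old ridge $R$.
By (\ref{ridges}), the earlier facet containing $R$ has at most one additional
vertex between $\min R$ and $\max R$.
So one of its windows contains $W\setminus\{q\}$.

Since $\max W\in U$, no earlier window of $F$ contains $U$.
Suppose an earlier facet contains $U$.
By Theorem~\ref{main}, $W\ne T(F)$ and $U$ lies in an old ridge $R_t$.
By Lemma~\ref{low}, $R_{\ell+1}$ is old, so $R_t$ contains both $z_{\ell+1}$
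and $z_{\ell+d-1}$.
This forces $\ell<t\le\ell+d-1<p$.
But then $z_t\in U\setminus R_t$, a contradiction.
\end{proof}

\section{Afterword}
The Gale $d$-subsets of $V_u$ are the facets of a cyclic $d$-polytope with
$k+1$ vertices.
So among the facets with a common highest vertex, the shelling of $P^{d,k,n}$
follows a piece of the shelling of that cyclic polytope, and Lemma~\ref{low}
attaches each piece to the previous ones.
It would be interesting to know whether the Gale and braxial polytopes of
\cite{braxial}, which play a similar role in even dimensions, can be treated in
the same way.

\end{document}
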